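\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\m{\mathbf{m}}
\def\st{\textup{st}}
\def\P{\mathsf{P}}
\def\STP{\mathsf{STP}}
\def\LMP{\mathsf{LMP}}
\def\ATR{\mathsf{ATR}}
\def\ACA{\mathsf{ACA}}
\def\WFF{\mathsf{WFF}}
\def\MU{\mathsf{MU}}
\def\HAC{\mathsf{HAC}_{\mathsf{int}}}
\def\Code{\mathsf{Code}}
\def\Ev{\mathsf{Ev}}
\def\paai{\Pi_1^0\textup{-}\mathsf{TRANS}}
\def\Paai{\Pi_1^1\textup{-}\mathsf{TRANS}}

\begin{document}

\title[Fan functionals and nonstandard compactness]
{Fan functionals, nonstandard compactness, and their strength: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the main results of Normann and Sanders on two
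forms of the compactness of Cantor space.
\begin{enumerate}
\item[\textsf{(T.1)}] No type two functional computes finite sub-covers of
uncountable covers, even up to small measure. We replace Gandy selection by
Zorn's lemma and one induction on computations.
\item[\textsf{(T.2)}] Given $\Pi^0_1$-Transfer, nonstandard compactness
implies $\ATR_0$ in the standard world, while its measure-theoretic weakening
does not. We obtain the first fact directly from Idealisation, and the second
from Fubini's theorem and a diagonal argument.
\end{enumerate}
None of these proofs uses hyperarithmetical theory.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{NS1}, Normann and Sanders measure the strength of compactness in
computability theory and in Nonstandard Analysis. On the first side stand the
\emph{special} and \emph{weak fan functionals}, which select finite
sub-covers. On the second stand the axioms $\STP$ and $\LMP$. Definitions are
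in Section~\ref{back}. We prove the following theorem. Items (A), (C), and (D)
are singled out as main results in \cite[\S3 and \S6]{NS1}, and (B) is the
nonstandard form of (A).

\begin{thm}[Normann--Sanders]\label{main}~
\begin{enumerate}
\item[(A)] No special or weak fan functional is computable in a functional of
type two.
\item[(B)] $\P+\Paai$ proves neither $\STP$ nor $\LMP$.
\item[(C)] $\P+\paai+\LMP$ does not prove $\ATR_0^{\st}$.
\item[(D)] $\P_0+\paai+\STP$ proves $\ATR_0^{\st}$.
\end{enumerate}
\end{thm}

Topic \textsf{(T.1)}: The known proof of (A) gives each $F$-computable point a
neighbourhood as small as its index is large, a measure argument that
\cite{NS1} credits to Gandy. The index has to be computed from $F$ and the
point. This takes Gandy selection \cite{Gandy}, which rests on the stage
comparison theorem and its case analysis over pairs of Kleene's schemes. Later
work obtains the indexing functional in the same way; see \cite[\S4]{NS3} and,
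in 2026, \cite[\S2.1]{NS4}. We keep the measure argument, but observe that the
indexing functional need not be computable \emph{if the indices may use it as
an oracle}. Such a functional exists by maximality. The resulting proof needs
nothing about Kleene computations beyond their definition.

\smallskip

Topic \textsf{(T.2)}: The known proof of (C) uses pseudo-well-orderings and a
weak fan functional $\Lambda_1$ that computes only hyperarithmetical functions
from $\exists^2$. The construction of $\Lambda_1$ is itself a main result of
the sequel \cite{NS2}. We borrow from it the idea of using the first adequate
sample in a transfinite supply of sequences. A predicate in the style of Tait
\cite{Tait} then shows that the terms of G\"odel's $T$ remain measurable almost
surely, and this is enough. The proof of (D) in \cite{NS1} establishes
$\Sigma^1_1$-separation and then quotes its equivalence with $\ATR_0$. We apply
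Idealisation to the desired hierarchy itself. The device of repairing a
hierarchy at its first mistake is known: compare \cite[V.5.1]{Sim}, \cite{NS2},
and Barrett, Downey, and Greenberg \cite[\S6]{BDG}.

\smallskip

Item (A) is proved in Section~\ref{two}, item (B) in Section~\ref{flow}, and
items (C) and (D) in Section~\ref{expl}. No result proved in \cite{NS1} or
\cite{NS2} is assumed. As in \cite{NS1}, the two unprovability results use the
general term extraction theorem for $\P$. Section~\ref{summ} records what the
older methods give beyond Theorem~\ref{main}.

\section{Background: fan functionals and internal set theory}\label{back}
The metatheory is $\mathsf{ZFC}$. Functionals belong to the full type
structure, and `computable' refers to Kleene's schemes S1--S9 \cite{Kle,LN}.

\subsection{Special and weak fan functionals}
Let $C=2^{\N}$ carry the coin-tossing measure $\m$. We write $\overline{f}n$
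for the first $n$ values of $f$, and $[\sigma]$ for the set of points of $C$
extending $\sigma$. For $G:\N^\N\to\N$ and a finite list $w$ of points of $C$,
put
\[
U(G,w)=\bigcup_{f\in w}[\overline{f}G(f)].
\]
A \emph{special fan functional} is a $\Theta$ with $U(G,\Theta(G))=C$ for all
$G$. One exists by compactness and choice. A \emph{weak fan functional} is a
$\Lambda$ satisfying
\begin{equation}\tag{$\WFF(\Lambda)$}
(\forall G,k)\big[\m\big(U(G,\Lambda(G,k))\big)\geq 1-2^{-k}\big].
\end{equation}
Feferman's $\mu$ sends $f$ to its least zero, or to $0$ if there is none. The
formula $\MU(\mu)$ says that $f(\mu(f))=0$ whenever $f$ has a zero.

\subsection{The systems $\P$ and $\P_0$}
The system $\P$ of van den Berg, Briseid, and Safarik \cite{BBS} adds a
predicate `st' to $\textsf{E-PA}^{\omega*}$, extensional Peano arithmetic in
all finite types with list types $\sigma^*$. Closed terms are standard, and
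standardness respects equality and application. The remaining axioms are
external induction and, for \emph{internal} (that is, st-free) $\varphi$,
Idealisation and Herbrandised choice:
\begin{gather}
(\forall^{\st}w)(\exists y)(\forall x\in w)\varphi(x,y)\to
(\exists y)(\forall^{\st}x)\varphi(x,y),\tag{$\mathsf{I}$}\\
(\forall^{\st}x)(\exists^{\st}y)\varphi(x,y)\to
(\exists^{\st}h)(\forall^{\st}x)(\exists y\in h(x))\varphi(x,y).\tag{$\HAC$}
\end{gather}
By external induction, the entries of a standard list are standard. The system
$\P_0$ drops external induction and has Kohlenbach's
$\mathsf{RCA}_0^\omega$ \cite{Koh} as its internal part. We never use the
choice axiom of the latter, so our proofs in $\P_0$ are also proofs in $\P$.

We write $\varphi^{\st}$ for the relativisation of $\varphi$ to the standard
objects. Sets and points of $C$ are represented by type one objects truncated
at $1$. The axioms in Theorem~\ref{main} are as follows, with $T$ ranging over
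binary trees:
\begin{gather}
(\forall^{\st}f)\big[(\exists n)(f(n)=0)\to(\exists^{\st}n)(f(n)=0)\big],
\tag{$\paai$}\\
(\forall^{\st}f)\big[(\exists g)(\forall n)(f(\overline{g}n)=0)\to
(\exists^{\st}g)(\forall n)(f(\overline{g}n)=0)\big],\tag{$\Paai$}\\
(\forall f\in C)(\exists^{\st}g\in C)(\forall^{\st}n)(f(n)=g(n)),\tag{$\STP$}\\
(\forall T)\big[\m(T)\gg0\to
(\exists^{\st}g\in C)(\forall^{\st}n)(\overline{g}n\in T)\big].\tag{$\LMP$}
\end{gather}
Here $\m(T)\gg0$ means that for some standard $k\geq1$, the tree $T$ has at
least $2^n/k$ strings of each standard length $n$.

We quote the following consequence of \cite[Theorem 7.7]{BBS}; see
\cite[\S2]{San}.

\begin{thm}[Term extraction]\label{extr}
Suppose $\P$ proves the sentence
$(\forall^{\st}\vec x)(\exists^{\st}y)\varphi(\vec x,y)$, with $\varphi$
internal. Then $\textup{\textsf{E-PA}}^{\omega*}$ proves
$(\forall\vec x)(\exists y\in t(\vec x))\varphi(\vec x,y)$ for some closed term
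$t$ of G\"odel's $T$ with list types.
\end{thm}

We also need a familiar fact about Transfer.

\begin{lem}\label{abs}
$\P_0+\paai$ proves $\ACA_0^{\st}$, and proves
$\varphi\leftrightarrow\varphi^{\st}$ for arithmetical $\varphi$ with standard
parameters.
\end{lem}
\begin{proof}
For standard $f$, Transfer and $\HAC$ give a standard $h$ such that
\[
(\exists m)(f(n,m)=0)\to(\exists m\in h(n))(f(n,m)=0)
\]
for standard $n$. This formula is $\Pi^0_1$, so it holds for all $n$ by
Transfer. Thus the predicate $(\exists m)(f(n,m)=0)$ has a standard
characteristic function, and a standard witness whenever it holds at a standard
$n$. Removing quantifiers one at a time gives the equivalence, and arithmetical
comprehension in the standard world. Induction for standard sets follows from
the equivalence and internal quantifier-free induction.
\end{proof}

\section{Fan functionals and computability in type two}\label{two}
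In this section we prove (A). Recall that Kleene's relation $\{e\}(\vec a)=b$
is defined inductively. Suppose the arguments $\vec a$ are numbers and type two
functionals. Then subcomputations introduce only numbers as new arguments, and
a functional $H$ is consulted only in scheme S8:
\begin{equation}\label{S8}
\{e\}(H,\vec a)=H\big(\lambda n.\{d\}(H,n,\vec a)\big).
\end{equation}
The immediate subcomputations here are the $\{d\}(H,n,\vec a)$ for $n\in\N$,
and all of them must converge.

Fix $F$ of type two. An \emph{expression} is a string $\{e\}(\vec a)$ whose
arguments are numerals, a symbol for $F$, or a symbol for one further oracle of
type two. A \emph{program} is an expression with one numerical argument left
open. Number the programs $2,3,4,\dots$, and let $\phi_i^G$ be the partial
function computed by program $i$ when the further oracle is $G$.

\begin{lem}[A self-indexing functional]\label{self}
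There is a total $G:\N^\N\to\N$ such that $f=\phi^G_{G(f)}$ for every
$f\in\N^\N$ computable in $F$ and $G$.
\end{lem}
\begin{proof}
Call a partial map $p$ from $\N^\N$ to $\{2,3,\dots\}$ \emph{sound} if
\[
f=\phi^H_{p(f)}\quad\text{for all $f\in\operatorname{dom}p$ and all total
$H\supseteq p$.}
\]
The empty map is sound, and so is the union of a chain of sound maps. Let $p$
be a maximal sound map. For $f\in\N^\N$ and $i\geq2$ we have:
\begin{equation}\label{max}
\text{if $f=\phi_i^H$ for all total $H\supseteq p$, then
$f\in\operatorname{dom}p$.}
\end{equation}
Indeed, otherwise $p\cup\{(f,i)\}$ would be a larger sound map.

Let $G$ be any total extension of $p$. We claim that \emph{an expression that
converges with oracle $G$ converges to the same value with every total oracle
$H\supseteq p$}. Use induction on the computation with $G$. If the last step
does not consult $G$, the claim follows at once from the induction hypothesis.
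Otherwise that step has the form \eqref{S8} and returns $G(f)$, where
$f=\phi_i^G$ is given by the immediate subcomputations. By the induction
hypothesis, $f=\phi_i^H$ for every total $H\supseteq p$. So
$f\in\operatorname{dom}p$ by \eqref{max}, and each such $H$ returns
$H(f)=p(f)=G(f)$. This proves the claim.

Now let $f=\phi_i^G$ be total. The claim and \eqref{max} give
$f\in\operatorname{dom}p$, and soundness gives $f=\phi^G_{G(f)}$.
\end{proof}

\begin{thm}\label{small}
For every $F$ of type two there is $G$ such that the sets
$[\overline{f}G(f)]$, for $f$ computable in $F$ and $G$, cover measure at most
$1/2$. Hence $F$ computes no special or weak fan functional.
\end{thm}
\begin{proof}
Take $G$ from Lemma~\ref{self}. It assigns distinct values $i\geq2$ to the
functions in question, so the measure is at most $\sum_{i\geq2}2^{-i}=1/2$. If
$\Theta$ or $\Lambda$ were computable in $F$, the entries of $\Theta(G)$ or
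$\Lambda(G,2)$ would be computable in $F$ and $G$. But their neighbourhoods
cover measure at least $3/4$.
\end{proof}

\section{From non-computability to Nonstandard Analysis}\label{flow}
We deduce (B) from Theorem~\ref{small} by the method of \cite[\S4]{NS1}. The
next lemma contains the parts of that method needed here and in
Section~\ref{non}.

\begin{lem}\label{link}
The system $\P$ proves the following.
\begin{enumerate}
\item[(a)] $\STP\to\LMP$.
\item[(b)] $\LMP\to(\forall^{\st}G)(\exists^{\st}w)\big[\m(U(G,w))>1/2\big]$.
\item[(c)] $(\exists^{\st}\Lambda)\WFF(\Lambda)\to\LMP$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\m(T)\gg0$, then $\mathsf I$ gives $\sigma\in T$ longer than every
standard number. Apply $\STP$ to $\sigma*00\dots$.

(b) Suppose the conclusion fails for a standard $G$. By $\mathsf I$, some list
$w$ contains every standard point of $C$ and has $\m(U(G,w))\leq1/2$. Let $T$
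consist of the binary strings extending no $\overline{g}G(g)$ with $g\in w$.
Then $T$ contains at least half the strings of each length. Yet each standard
$g\in C$ has left $T$ at the standard level $G(g)$, so $\LMP$ fails.

(c) Let $T$ be a counterexample to $\LMP$, with $k$ witnessing $\m(T)\gg0$.
By $\HAC$ and taking maxima, there is a standard $G$ with
$\overline{g}G(g)\notin T$ for all standard $g\in C$. The list
$w=\Lambda(G,k)$ is standard, as are its entries and
$n=\max_{g\in w}G(g)$. So level $n$ of $T$ avoids $U(G,w)$, and has at most
$2^{n-k}<2^n/k$ elements, a contradiction.
\end{proof}

\begin{thm}
Neither $\STP$ nor $\LMP$ is provable in $\P+\Paai$.
\end{thm}
\begin{proof}
By Lemma~\ref{link}(a), it suffices to treat $\LMP$. Let $W(\nu)$ say that, for
all $f$, the function $g=\nu(f)$ satisfies $(\forall n)(f(\overline{g}n)=0)$ if
any $g$ does. A standard $\nu$ with $W(\nu)$ yields $\Paai$. So if $\LMP$ were
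provable, then by Lemma~\ref{link}(b), $\P$ would prove
\[
(\forall^{\st}\nu,G)(\exists^{\st}w)\big[W(\nu)\to\m(U(G,w))>1/2\big].
\]
Extract a term $t$. Fix $\nu$ with $W(\nu)$, and code it by a type two
functional $F$. Terms of G\"odel's $T$ define computable functionals \cite{LN},
so every function occurring in $t(\nu,G)$ is computable in $F$ and $G$. This
contradicts Theorem~\ref{small}.
\end{proof}

\section{A non-explosion and an explosion}\label{expl}
Normann and Sanders speak of an \emph{explosion} when two weak principles are
strong together. We first prove the negative result (C), and then the positive
result~(D).

\subsection{Transfinite recursion and $\LMP$}\label{non}
We define a weak fan functional by random sampling, and show that terms in it
are too measurable to evaluate all Borel codes.

Give $C^{\omega_1}$ the product measure. Well-order the finite sequences $s$ of
countable ordinals in type $\omega_1$, and fix a special fan functional
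$\Theta$. For $r\in C^{\omega_1}$, put
$r_s=\langle r_{s(0)},\dots,r_{s(|s|-1)}\rangle$, and say that $s$
\emph{works} for $(G,k)$ if $\m(U(G,r_s))\geq1-2^{-k}$. Define
\[
\Lambda_r(G,k)=
\begin{cases}
r_s&\text{if $s$ is the first sequence that works,}\\
\Theta(G)&\text{if no sequence works.}
\end{cases}
\]
Every $\Lambda_r$ is a weak fan functional.

Let $\Omega=C^{\N}\times C^{\omega_1}$. In a point $z=(x,r)$ of $\Omega$, we
regard $x_0,x_1,\dots$ as parameters and $r$ as random. `Measurable' refers to
the product $\sigma$-algebra, so a measurable set depends on only countably
many coordinates. A measurable set is \emph{large} if, for \emph{every} $x$, it
contains $(x,r)$ for almost every $r$. Countable intersections of large sets
are large.

\begin{defi}[Tame families]
A \emph{family} of type $\sigma$ is a map $z\mapsto u_z$ from $\Omega$ to the
objects of type $\sigma$ that depends only on $r$ and finitely many $x_i$.
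Operations on families are pointwise. A family $u$ is \emph{tame}:
\begin{itemize}
\item at type $0$, if it agrees with a measurable function on a large set;
\item at type $\sigma\to\tau$, if $u(v)$ is tame for every tame $v$ of type
$\sigma$;
\item at type $\sigma^*$, if $|u|$ and all $u(j)$, $j\in\N$, are tame, where
entries beyond the length are the zero object.
\end{itemize}
\end{defi}

Tame families can be \emph{glued}: if $u_0,u_1,\dots$ are tame,
$n:\Omega\to\N$ is measurable, and a family $u$ satisfies
$u_z=(u_{n(z)})_z$ on a large set, then $u$ is tame. At type $0$, intersect
countably many large sets. The other types follow by induction, on applying
both sides to a tame argument or taking lengths and entries.

By gluing, a family $u$ of type $0\to\sigma$ is tame exactly when $u(j)$ is tame
for each $j\in\N$. So a family of type $1$ or $1^*$ is tame exactly when it
agrees with a measurable map on a large set. In particular the coordinates $x_i$
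and $r_\alpha$ are tame. So is $\mu$, being Borel.

\begin{lem}\label{tame}
Every closed term of G\"odel's $T$ is tame, and so is $z\mapsto\Lambda_r$.
\end{lem}
\begin{proof}
Tameness is preserved by application. Zero, successor, the combinators, and the
list constructors are tame directly from the definition. A recursion of fixed
length on tame data is a finite combination of applications, and hence tame.
Gluing over the length shows that the recursors for numbers and lists are tame.
This deals with closed terms.

Now fix a tame $G$ of type two and $k\in\N$. We must show that
$z\mapsto\Lambda_r(G_z,k)$ is tame.

\smallskip

First, we bound the search. Choose $i$ such that $G$ does not depend on $x_i$,
and let $z[f]$ be $z$ with $x_i$ replaced by $f$. The tame family $G(x_i)$
agrees with a measurable function $B$ on a large set $D$. Since
$G_{z[f]}=G_z$,
\begin{equation}\label{agree}
G_z(f)=B(z[f])\quad\text{whenever }z[f]\in D.
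\end{equation}
Choose $\alpha<\omega_1$ such that $B$ and $D$ depend only on $x$ and
$r{\restriction}\alpha$. The points $f_j=r_{\alpha+j}$, $j\in\N$, are
independent of each other and of $r{\restriction}\alpha$. We claim that the
measurable set $E$ defined by
\begin{equation}\label{sample}
(\forall j)\big(z[f_j]\in D\big)\quad\text{and}\quad
\m\Big(\bigcup_j\big[\overline{f_j}B(z[f_j])\big]\Big)=1
\end{equation}
is large. Fix $x$. For every $f$ we have $z[f]\in D$ almost surely, so the
first condition holds almost surely by Fubini's theorem. For the second, fix
$r{\restriction}\alpha$ as well. The countably many Borel sets
\[
A_\sigma=\{f\in C:\overline{f}B(z[f])=\sigma\}\subseteq[\sigma]
\]
partition $C$. Almost surely, each $A_\sigma$ of positive measure contains some
$f_j$, and is therefore included in the union in \eqref{sample}. This proves the
claim. By \eqref{agree} and \eqref{sample}, for each $z\in E$ one of the
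sequences $\langle\alpha,\alpha+1,\dots,\alpha+j\rangle$ works for $(G_z,k)$.

\smallskip

Second, we glue. These sequences lie in a countable initial segment
$\{s_0,s_1,\dots\}$ of our well-ordering. For each of the countably many $\beta$
occurring in this segment, $G(r_\beta)$ is tame. So all these families are
measurable on one large set $E'\subseteq E$. For $z\in E'$, let $n(z)$ be such
that $s_{n(z)}$ is the first sequence that works, and put $n(z)=0$ elsewhere.
Then $n$ is measurable, and $\Lambda_r(G_z,k)=r_{s_{n(z)}}$ on $E'$. Each
$r_{s_j}$ is tame, so gluing finishes the proof.
\end{proof}

We recall the basic facts about Borel codes \cite[V.3]{Sim}. A code is a
well-founded tree describing how a Borel subset of $C$ is built, and every Borel
subset has one. We identify codes with points $c\in C$. Being a code is a
$\Pi^1_1$-property $\Code(c)$. An \emph{evaluation map} at a point assigns truth
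values to the nodes in accordance with the operations. Its value at the root is
$1$ if the point lies in the coded set, and $0$ if not. The system $\ATR_0$
proves that evaluation maps exist \cite[V.3.3]{Sim}. Let $\Ev(c,v)$ be the
arithmetical formula saying that $v$ is an evaluation map for $c$ at the point
$c$.

\begin{thm}\label{neg}
$\ATR_0^{\st}$ is not provable in $\P+\paai+\LMP$.
\end{thm}
\begin{proof}
Suppose it is. By Lemma~\ref{abs}, Transfer gives
$\Code(c)\to\Code(c)^{\st}$ and $\Ev(c,v)^{\st}\to\Ev(c,v)$ for standard $c,v$.
A standard $\mu$ with $\MU(\mu)$ yields $\paai$. So by Lemma~\ref{link}(c),
$\P$ proves
\[
(\forall^{\st}\mu,\Lambda,c)(\exists^{\st}v)
\big[\MU(\mu)\wedge\WFF(\Lambda)\wedge\Code(c)\to\Ev(c,v)\big].
\]
Extract a term $t$. For every $r$ and every Borel code $c$, the list
$t(\mu,\Lambda_r,c)$ contains a $v$ with $\Ev(c,v)$. By Lemma~\ref{tame},
$t(\mu,\Lambda_r,x_0)$ agrees on a large set with a measurable map $L(x,r)$.

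Let $A$ be the set of $c\in C$ such that, for almost every $r$, the list
$L((c,c,\dots),r)$ contains a $v$ with $\Ev(c,v)$ and root value $0$. The
measure of a section of a measurable set is a measurable function of the
parameter, so $A$ is Borel. A Borel code $c$ belongs to $A$ exactly when it does
not belong to the set it codes. Taking $c$ to be a code for $A$ gives a
contradiction.
\end{proof}

\subsection{Transfinite recursion and $\STP$}
Fix a well-ordering $X$ and an arithmetical formula $\theta$, possibly with
parameters. Let $a,b$ range over the field of $X$. For a set $Y$, put
\[
Y_a=\{n:(n,a)\in Y\},\qquad Y^a=\{(n,b)\in Y:b<_Xa\}.
\]
Call $Y$ \emph{correct at} $a$ if $Y_a=\{n:\theta(n,Y^a)\}$, and \emph{correct
through} $a$ if it is correct at all $b\leq_Xa$. Over $\ACA_0$, the schema
$\ATR_0$ asks for a set that is correct everywhere \cite[V.2]{Sim}. Say that $Z$
\emph{respects} $Y$ if $Z_a=Y_a$ whenever $Y$ is correct through $a$. All these
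notions are arithmetical.

\begin{lem}[$\ACA_0$]\label{resp}~
\begin{enumerate}
\item[(a)] For every finite list of sets, some $Z$ respects all its members.
\item[(b)] A set $Z$ that respects every set is correct everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Two sets that are correct through $a$ have the same columns through $a$,
since there can be no least column where they differ. So take $Z_a=Y_a$ for the
first listed $Y$ that is correct through $a$, and $Z_a=\emptyset$ if there is
none.

(b) Otherwise, let $a$ be least such that $Z$ is not correct at $a$. Replace
column $a$ of $Z$ by $\{n:\theta(n,Z^a)\}$. The repaired set is correct through
$a$, and $Z$ does not respect it.
\end{proof}

\begin{thm}\label{pos}
$\ATR_0^{\st}$ is provable in $\P_0+\paai+\STP$.
\end{thm}
\begin{proof}
Let $X$ and the parameters of $\theta$ be standard, with $X$ a well-ordering in
the standard world. By Lemma~\ref{abs}, Lemma~\ref{resp} holds in that world,
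and the notions above are absolute for standard arguments. Part (a) therefore
supplies the premise of $\mathsf I$, and we get a set $Z$ that respects every
standard set. By $\STP$, some standard $Z'$ agrees with $Z$ on the standard
numbers. In the standard world $Z'$ respects every set, so it is correct
everywhere by part (b).
\end{proof}

This completes the proof of Theorem~\ref{main}. Theorems~\ref{neg} and
\ref{pos} also show that $\P+\paai+\LMP$ does not prove $\STP$.

Lemma~\ref{resp} yields the computational form of the explosion as well; see
Theorem 5.1 and Corollary 6.12 of \cite{NS1}. We include it for completeness.
The argument is essentially the direct one of \cite{NS2} and \cite[\S6]{BDG}.

\begin{cor}
Over $\mathsf{RCA}_0^\omega$, a special fan functional and $\mu$ define the
hierarchies of $\ATR_0$ uniformly. Moreover, there is a total $G$ computable in
$\mu$ such that the sets $[\overline{f}G(f)]$, for hyperarithmetical $f$, do not
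cover $C$.
\end{cor}
\begin{proof}
If there is a least $a$ at which $Z$ is not correct, let $n$ be the least error
in column $a$, and let $G(Z)$ be one more than the code of $(n,a)$. Otherwise
put $G(Z)=0$. This defines $G$ from $\mu$, uniformly in $X$ and the parameters.

Suppose no member of a list $w$ is correct everywhere. Repair each member as in
Lemma~\ref{resp}(b), and take a set respecting all the repaired sets. It differs
from each $Z\in w$ at position $G(Z)-1$, so it lies outside $U(G,w)$. Hence
$\Theta(G)$ contains a set that is correct everywhere, and $\mu$ finds it.

The hyperarithmetical sets form a model of $\ACA_0$ in which an instance of
$\ATR_0$ fails \cite[V.2.6]{Sim}. For this instance, the argument just given
shows that no finite list of hyperarithmetical points yields a cover. The second
assertion follows by compactness.
\end{proof}

\section{Summary and scope}\label{summ}
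We have proved Theorem~\ref{main} without Gandy selection, stage comparison,
pseudo-well-orderings, basis theorems, or $\Sigma^1_1$-separation. The effective
methods retain two advantages. Gandy selection gives an indexing functional
that is \emph{computable} in $F$ and $\exists^2$, as required for the models in
\cite{NS4}; Lemma~\ref{self} makes no such claim. The functional $\Lambda_1$ of
\cite{NS2} controls all S1--S9 computations, whereas Lemma~\ref{tame} concerns
G\"odel's $T$, and we have not reproved that stronger result. Neither refinement
is needed for Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{BDG} J.~M. Barrett, R.~G. Downey, and N.~Greenberg, \emph{Cousin's
lemma in second-order arithmetic}, Proc. Amer. Math. Soc. Ser. B \textbf{9}
(2022). arXiv:2105.02975.

\bibitem{BBS} B.~van den Berg, E.~Briseid, and P.~Safarik, \emph{A functional
interpretation for nonstandard arithmetic}, Ann. Pure Appl. Logic \textbf{163}
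(2012), 1962--1994.

\bibitem{Gandy} R.~O. Gandy, \emph{General recursive functionals of finite type
and hierarchies of functions}, Ann. Fac. Sci. Univ. Clermont-Ferrand
\textbf{35} (1967), 5--24.

\bibitem{Kle} S.~C. Kleene, \emph{Recursive functionals and quantifiers of
finite types I}, Trans. Amer. Math. Soc. \textbf{91} (1959), 1--52.

\bibitem{Koh} U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse
Mathematics 2001, Lect. Notes Log. 21, ASL, 2005, 281--295.

\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-Order Computability},
Springer, 2015.

\bibitem{NS1} D.~Normann and S.~Sanders, \emph{Computability theory,
Nonstandard Analysis, and their connections}, J. Symb. Log. \textbf{84} (2019).
arXiv:1702.06556.

\bibitem{NS2} D.~Normann and S.~Sanders, \emph{The strength of compactness in
Computability Theory and Nonstandard Analysis}, Ann. Pure Appl. Logic
\textbf{170} (2019). arXiv:1801.08172.

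\bibitem{NS3} D.~Normann and S.~Sanders, \emph{On the uncountability of
$\mathbb{R}$}, J. Symb. Log. \textbf{87} (2022). arXiv:2007.07560.

\bibitem{NS4} D.~Normann and S.~Sanders, \emph{The uncountability of the reals
and the Axiom of Choice}, preprint, 2026. arXiv:2602.05558.

\bibitem{San} S.~Sanders, \emph{The Gandy--Hyland functional and a
computational aspect of Nonstandard Analysis}, Computability \textbf{7} (2018),
7--43.

\bibitem{Sim} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic},
2nd ed., Cambridge University Press, 2009.

\bibitem{Tait} W.~W. Tait, \emph{Intensional interpretations of functionals of
finite type I}, J. Symb. Log. \textbf{32} (1967), 198--212.
\end{thebibliography}

\end{document}
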